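\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label={\rm(\roman*)}}

\title[Sharp Harnack estimates for singular fractional diffusion]{Sharp Harnack estimates and two-sided bounds for singular fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
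\subjclass[2020]{35K67, 35B65, 35K92, 35R11}
\keywords{Harnack inequality, fractional $p$-Laplacian, measurable kernels, initial trace, extinction}

\begin{document}

\begin{abstract}
We study singular parabolic equations of fractional $p$-Laplacian type, with kernels that are only measurable in space and time. For locally non-negative solutions we determine the optimal bound for the supremum over a ball in terms of the infimum at the same time. As $p$ decreases, this bound is first a power, then (at one critical exponent) an exponential, then valid only below a threshold, and false for $p\le 2N/(N+s)$. Each regime is optimal for every kernel. For $p>2N/(N+s)$ we also identify every non-negative solution in the whole space, pointwise and up to structural constants, from its initial trace. In particular, solutions with the same trace and different kernels are comparable. The proofs rest on integral Harnack estimates free of the positive tail.
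\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\subsection{Heuristics}
In a singular nonlocal diffusion, a concentration of mass reaches a point at distance $\rho$ in two ways. It spreads through the intermediate scales, as in the local theory, and after a time $t$ this produces a level of order at most $(t/\rho^{ps})^{1/(2-p)}$, however large the mass. It also jumps there directly, at a rate of order $\rho^{-N-ps}\int u^{p-1}$. Long jumps raise the solution by comparable amounts at all points of a ball, so whatever they add to the supremum is visible in the infimum. How much the infimum reveals about the supremum should then depend on which mechanism prevails. We make this precise.

\subsection{Framing of the Topic and Main Results}
Let $N\ge2$, $s\in(0,1)$, $p\in(1,2)$, let $\Omega\subseteq\R^N$ be open and let $I$ be an open interval. Our equation is
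\begin{equation}\label{eq}
u_t+2\,{\rm P.V.}\!\int_{\R^N}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy=0\quad\text{in }\Omega\times I,
\end{equation}
where $K$ is measurable and
\[K(x,y,t)=K(y,x,t),\qquad 0<C_1\le K(x,y,t)|x-y|^{N+ps}\le C_2.\]
This is the setting of Cassanello, Ciani and Iannizzotto \cite{CCI}. Solutions are continuous weak solutions (Definition \ref{def}), and the \emph{data} are $N,p,s,C_1,C_2$. For $r>0$ put
\[\lambda_r=N(p-2)+rps.\]
Then $\lambda_1>0$ exactly when $p>p_*:=2N/(N+s)$, and $\lambda_{p-1}>0$ exactly when $p>p_1$. Here $p_1\in(p_*,2)$ is the root of $ps(p-1)=N(2-p)$, introduced by V\'azquez \cite{V}. Long-range effects are measured by
\[\T(v,x_0,\rho,t_1,t_2)=\int_{t_1}^{t_2}\int_{\R^N}\frac{|v(y,\tau)|^{p-1}}{(\rho+|y-x_0|)^{N+ps}}\,dy\,d\tau.\]
The local results share the following hypothesis, in which the origin of time is arbitrary:
\begin{equation}\label{H}\tag{H}
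u\text{ solves \eqref{eq} and is non-negative in }\overline B_{4\rho}(x_0)\times[0,t]\subset\Omega\times I.
\end{equation}
Given $x_0,\rho,t$, we abbreviate
\[\T_\pm=\T(u_\pm,x_0,\rho,0,t),\qquad \nu=\Big(\frac t{\rho^{ps}}\Big)^{\frac1{2-p}},\qquad \mu=\inf_{B_\rho(x_0)}u(\cdot,t)+\T_-.\]
For a globally non-negative solution, $\mu$ is just the infimum at the final time. We begin with integral estimates in which $\mu$ can replace the positive tail.

\begin{theorem}\label{int}
{\rm (Integral estimates)} Assume \eqref{H} and set $P=\nu+\min\{\mu,\,\T_++\T_-\}$. With $\gamma$ depending on the data, and in {\rm(i)} also on $r$:
\begin{enumerate}
\item if $r>0$ and $\lambda_r>0$, then
\[\sup_{B_\rho(x_0)\times[t/2,t]}u\le\gamma\Big[\fint_0^t\fint_{B_{2\rho}(x_0)}u^r\,dx\,d\tau\Big]^{\frac{ps}{\lambda_r}}\Big(\frac t{\rho^{ps}}\Big)^{-\frac N{\lambda_r}}+\gamma P;\]
\item for every $1<p<2$,
\[\sup_{0\le\tau\le t}\fint_{B_\rho(x_0)}u(x,\tau)\,dx\le\gamma\inf_{0\le\tau\le t}\fint_{B_{2\rho}(x_0)}u(x,\tau)\,dx+\gamma P;\]
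\item if $p>p_*$, then
\[\sup_{B_\rho(x_0)\times[t/2,t]}u\le\gamma\Big[\inf_{0\le\tau\le t}\int_{B_{2\rho}(x_0)}u(x,\tau)\,dx\Big]^{\frac{ps}{\lambda_1}}t^{-\frac N{\lambda_1}}+\gamma P.\]
\end{enumerate}
\end{theorem}

Our first main result removes the integrals from the right-hand side. In \eqref{har1} the shape of the cylinder is arbitrary.

\begin{theorem}\label{har}
{\rm (Harnack estimate)} Let $p_*<p<2$. There exist $\gamma>1$ and $\delta\in(0,1)$, depending on the data, such that \eqref{H} implies
\begin{equation}\label{har1}
\sup_{B_\rho(x_0)\times[t/2,t]}u\le\gamma\nu\cdot\begin{cases}
(1+\mu/\nu)^{ps/\lambda_{p-1}}&\text{if }p_1<p<2,\\
\exp\big(\gamma(\mu/\nu)^{2-p}\big)&\text{if }p=p_1,\\
1&\text{if }p_*<p<p_1\text{ and }\mu\le\delta\nu.
\end{cases}
\end{equation}
Moreover, in the whole range $p_*<p<2$,
\begin{equation}\label{har2}
\mu\le k\le\delta\nu\quad\Longrightarrow\quad\sup_{B_\rho(x_0)\times[t-k^{2-p}\rho^{ps},\,t]}u\le\gamma k.
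\end{equation}
\end{theorem}

The choice $k=\mu$ in \eqref{har2} is a Harnack inequality at equal times. The intrinsic inequality without time gap follows as well (Remark \ref{gap}). Apart from the constants, nothing in \eqref{har1} can be improved, whatever the kernel.

\begin{theorem}\label{opt}
{\rm (Optimality)} Let $1<p<2$ and let $K$ be any kernel as above, with $I=(0,T)$ bounded. There exist a bounded solution $u\ge0$ in $\R^N\times I$ and $t\in I$ such that the ratios
\[Z_\rho=\nu^{-1}\sup_{B_\rho}u(\cdot,t),\qquad z_\rho=\nu^{-1}\inf_{B_\rho}u(\cdot,t)\]
satisfy, as $\rho\to\infty$, $Z_\rho\to\infty$ and
\[\begin{array}{llll}
Z_\rho\asymp z_\rho^{ps/\lambda_{p-1}}&\text{if }p_1<p<2,\qquad&\log Z_\rho\asymp z_\rho^{2-p}&\text{if }p=p_1,\\[3pt]
z_\rho\asymp1&\text{if }p_*<p<p_1,\qquad&z_\rho\to0&\text{if }1<p\le p_*.
\end{array}\]
In particular, \eqref{har2} is false for $p\le p_*$.
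\end{theorem}

Our second main result is a two-sided form of the $L^1$-$L^\infty$ estimate. Let $u\ge0$ be a solution in $\R^N\times(0,T)$. We call a Radon measure $u_0$ an \emph{initial trace} of $u$ if $u(\cdot,\tau_n)\to u_0$ vaguely along some sequence $\tau_n\to0^+$. A trace always exists, and for $p>p_*$ it vanishes only if $u\equiv0$ (Remark \ref{trace}). For $p>p_*$ and $u_0\ne0$ define
\begin{gather*}
R(x,t)=\sup\Big\{\rho>0:\ u_0(B_\rho(x))\le\Big(\frac t{\rho^{\lambda_1}}\Big)^{\frac1{2-p}}\Big\}\in(0,\infty),\\
\G_tf(x)=t\int_{\R^N}\frac{f^{p-1}(y)}{(R(x,t)+|x-y|)^{N+ps}}\,dy\qquad(f\ge0).
\end{gather*}
Neither object involves the kernel.

\begin{theorem}\label{two}
{\rm (Two-sided bounds)} Let $p_*<p<2$, let $u\ge0$ be a solution in $\R^N\times(0,T)$ with initial trace $u_0\ne0$, and let $t\in(0,T)$. The following hold for all $x\in\R^N$, with constants depending only on the data.
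\begin{enumerate}
\item The equation $V=\G_tV$ has a positive finite solution, and every such solution satisfies $u(x,t)\asymp V(x)$. Hence non-negative solutions with a common initial trace are pointwise comparable, even if their kernels differ.
\item If $p>p_1$, then
\[u(x,t)\asymp t^{\frac1{2-p}}\int_{\R^N}\frac{R(y,t)^{-\frac{ps(p-1)}{2-p}}}{(R(x,t)+|x-y|)^{N+ps}}\,dy.\]
\item If $u_0$ has mass $M$ and support in $\overline B_{R_t}$, where $R_t=(tM^{p-2})^{1/\lambda_1}$, then
\[u(x,t)\asymp\frac M{R_t^N}\,W\Big(\frac x{R_t}\Big),\qquad W(x)=\begin{cases}
(1+|x|)^{-N-ps}&\text{if }p>p_1,\\
(1+|x|)^{-N-ps}\,[\log(2+|x|)]^{\frac1{2-p}}&\text{if }p=p_1,\\
(1+|x|)^{-\frac{ps}{2-p}}&\text{if }p<p_1.
\end{cases}\]
\end{enumerate}
\end{theorem}

Finally, the tail can be dropped from the extinction rate of \cite[Theorem 1.6]{CCI}, and a single zero can replace extinction.

\begin{corollary}\label{dec}
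{\rm (Decay rate)} Let $p_*<p<2$, let \eqref{H} hold with $t=T_*$, and let $u$ be globally non-negative. If $u(\cdot,T_*)$ vanishes at some point of $B_\rho(x_0)$, then
\[\sup_{B_\rho(x_0)}u(\cdot,\tau)\le\gamma\Big(\frac{T_*-\tau}{\rho^{ps}}\Big)^{\frac1{2-p}}\qquad\text{for all }\tau\in[T_*/2,T_*),\]
with $\gamma$ depending on the data.
\end{corollary}

\subsection{Novelty and Significance}
For the local singular $p$-Laplacian, integral and pointwise Harnack estimates are classical \cite{DH,DK,DGV}. For linear nonlocal equations see \cite{KW,LW}, and for $p>2$ see \cite{P}.

Integral estimates for \eqref{eq} appear in \cite[Theorems 1.1--1.3]{CCI}, and related estimates for porous medium and doubly nonlinear equations in \cite{CDS0,SZ}. The supremum bounds of \cite{CCI} contain the supremum in time of the positive tail, and the $L^1$-$L^\infty$ bound also contains superlinear powers of the negative one. Theorem \ref{int} needs only the time-integrated negative tail, to the first power, and the final infimum. The latter cannot be omitted. Indeed, Remark \ref{cex} shows that the $L^1$-$L^1$ estimate with the negative tail alone, as stated in Theorem 1.2 of the arXiv version of \cite{CCI}, fails forward in time.

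The closest pointwise results are two recent papers, both of which also cover doubly nonlinear equations. Savchenko, Skrypnik and Yevgenieva \cite{SSY} prove an intrinsic Harnack inequality with a time gap for $p>p_1$, and leave the range $p_*<p\le p_1$ open. Cassanello, De Filippis and Stanko \cite{CDS} remove the gap and reach $p>p_*$ for globally non-negative solutions and time-independent kernels. For time-dependent kernels they still need $p>p_1$. Estimate \eqref{har2} settles the range $p_*<p\le p_1$ for time-dependent kernels and locally non-negative solutions.

The Harnack inequalities of \cite{SSY,CDS} require an intrinsic cylinder to fit in the domain, which corresponds to $\mu\le\delta\nu$. Theorems \ref{har} and \ref{opt} show that this requirement can be removed if and only if $p\ge p_1$, and they give the exact price. The upper bound for $p>p_1$ can also be assembled from \cite[Proposition 1.4]{SSY} and \cite[Lemma 3.2]{CDS}. To our knowledge the exponential bound and the optimality statements are new.

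For the kernel $|x-y|^{-N-ps}$, the three profiles of Theorem \ref{two}(iii) are due to V\'azquez \cite{V}, whose proofs use barriers and self-similarity. For measurable kernels they form a nonlinear counterpart of the heat kernel bounds of Chen and Kumagai \cite{CK}. We know of no earlier two-sided bound for arbitrary initial data, as in (i) and (ii), even for the model kernel.

\subsection{The Method}
One De Giorgi lemma with time-dependent levels gives both the $L^r$-$L^\infty$ estimate and the bound $\T_+\le\gamma(\mu+\nu)$. This bound is a scale-invariant form of \cite[Lemma 3.2]{CDS}, whose authors credit the approach to Liao; for its linear predecessors see \cite{KW,LW}. We reprove it for completeness. The mass estimates use a bounded variant of the negative-power test functions of \cite{DH,CCI}.

To turn mass into positivity, we compare $u$ with a Dirichlet solution for the same kernel whose mass is a fixed structural constant. Such comparisons are familiar in the local theory \cite{DK,BIV,GLL}, and a comparison argument is also used in \cite{CDS}. Ours needs only the monotonicity of the operator. At $p=p_1$ we accumulate the resulting positivity over many scales. In the whole space, the local estimates reduce the problem to a sublinear integral equation, which we treat with a maximal function device from the work of Cao, Quinn and Verbitsky \cite{CV,QV}.

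\subsection{Future Applications}
By Theorem \ref{two}, solvability of $V=\G_tV$ is necessary for $u_0$ to be an initial trace. It is a natural candidate for a sufficient condition too. We do not address this question, nor the behavior of the constants as $p\to2$ or $s\to1$.

\subsection{Structure of the paper}
Section \ref{sec2} collects the tools. Theorem \ref{int} is proved in Sections \ref{sec3} and \ref{sec4}, Theorem \ref{har} and Corollary \ref{dec} in Section \ref{sec5}, and Theorems \ref{two} and \ref{opt} in Section \ref{sec6}. Appendix \ref{app} justifies our test functions.

\subsection{Notation}
We write $B_\rho=B_\rho(0)$ and $v_\pm=\max\{\pm v,0\}$. The letter $\gamma$ stands for positive constants which may change from line to line and, unless stated otherwise, depend only on the data. The relation $A\asymp B$ means $A/\gamma\le B\le\gamma A$. We set $\beta=ps/(2-p)$, so that
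\begin{equation}\label{exp}
\beta-N=\frac{\lambda_1}{2-p},\qquad\beta-N-ps=\beta(p-1)-N=\frac{\lambda_{p-1}}{2-p},\qquad(N+ps)(p-1)=N+\lambda_{p-1}.
\end{equation}

\section{Preliminaries}\label{sec2}

Let $J(a)=|a|^{p-2}a$ and
\begin{gather*}
[\varphi]^p=\iint_{\R^N\times\R^N}\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,\\
\E_\tau(u,\varphi)=\iint_{\R^N\times\R^N}J(u(x,\tau)-u(y,\tau))(\varphi(x)-\varphi(y))K(x,y,\tau)\,dx\,dy.
\end{gather*}
The space $W^{s,p}_0(D)$ consists of the functions of $W^{s,p}(\R^N)$ that vanish outside $D$.

\begin{definition}\label{def}
A measurable $u:\R^N\times I\to\R$ is a solution of \eqref{eq} if $u\in C(\Omega\times I)\cap L^p_{\rm loc}(I,W^{s,p}_{\rm loc}(\Omega))$ and, for all $t_1<t_2$ in $I$, we have $\T(u,0,1,t_1,t_2)<\infty$ and
\[\int u(x,\tau)\varphi(x)\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E_\tau(u,\varphi)\,d\tau=0\qquad\text{for all }\Omega'\Subset\Omega,\ \varphi\in W^{s,p}_0(\Omega')\cap L^\infty(\R^N).\]
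\end{definition}

Locally bounded weak solutions in the sense of \cite{CCI,L} are locally H\"older continuous by \cite[Theorem 1.1]{L}, so they satisfy this definition. For those solutions local boundedness is automatic when $p>2N/(N+2s)$, hence when $p>p_*$; see \cite{DZZ} and \cite[Section 3]{CCI}. A solution \emph{near} a compact cylinder is a solution in an open cylinder containing it.

The function $\nu^{-1}u(x_0+\rho x,t\tau)$ solves an equation with the same data, and this change of variables divides $\T_\pm$ and $\mu$ by $\nu$. We may therefore \emph{normalize} to $x_0=0$ and $\rho=t=\nu=1$. In that case
\[\T_\pm=\int_0^1F_\pm(\tau)\,d\tau,\qquad F_\pm(\tau):=\int_{\R^N}\frac{u_\pm^{p-1}(y,\tau)}{(1+|y|)^{N+ps}}\,dy.\]
The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{chain}
{\rm (Chain rule)} Let $u$ be a solution near $\overline B\times[t_1,t_2]$, with $B$ a ball. Let $\eta\in C^1_c(B)$, let $\ell$ be absolutely continuous on $[t_1,t_2]$, and let $g=G'$ be Lipschitz. Then $\tau\mapsto\int G(u-\ell)\eta\,dx$ is absolutely continuous, and for a.e.\ $\tau$
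\[\frac d{d\tau}\int G(u-\ell)\eta\,dx=-\ell'\int g(u-\ell)\eta\,dx-\E_\tau\big(u,g(u-\ell)\eta\big).\]
\end{proposition}

\begin{proposition}\label{ex}
{\rm (Existence)} Let $D$ be a ball or $\R^N$, let $T<\infty$, and let $0\le v_0\in L^1(D)\cap L^\infty(D)$. Set $X=\{\varphi\in L^2(\R^N):[\varphi]<\infty,\ \varphi=0\text{ in }D^c\}$. There is $v\in C([0,T],L^2(D))\cap L^p(0,T,X)$, with $v_t\in L^{p'}(0,T,X')$ and $v(\cdot,0)=v_0$, such that $v_t+\E_\tau(v,\cdot)=0$ in $X'$ for a.e.\ $\tau$. It is a solution in $D\times(0,T)$, and
\[0\le v\le\|v_0\|_\infty,\qquad\int v(x,\tau)\,dx\le\int v_0\,dx.\]
\end{proposition}

\begin{proof}
With the norm $\|\varphi\|_2+[\varphi]$, the space $X$ is separable, reflexive and dense in $L^2(D)$. The operators $A_\tau\varphi=\E_\tau(\varphi,\cdot)$ are measurable in $\tau$, hemicontinuous and monotone, with
\[\|A_\tau\varphi\|_{X'}\le\gamma\|\varphi\|_X^{p-1},\qquad\langle A_\tau\varphi,\varphi\rangle\ge\gamma^{-1}\|\varphi\|_X^p-\gamma\|\varphi\|_2^2-\gamma.\]
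Under these hypotheses the theorem on monotone evolution equations provides $v$; see \cite[Chapter 2]{Li}, or \cite[Theorem 4.2.4]{PR} with zero noise. If $g$ is Lipschitz and non-decreasing with $g(0)=0$, then $\E_\tau(v,g(v))\ge0$, so $\int\!\int_0^{v}g(a)\,da\,dx$ is non-increasing in time. The choices $g(a)=-a_-$, $(a-\|v_0\|_\infty)_+$ and $\min\{a_+/\eps,1\}$, with $\eps\to0$, give the stated bounds. Being a bounded weak solution, $v$ is continuous in $D\times(0,T)$ by \cite{L}.
\end{proof}

The fractional Sobolev inequality and H\"older's inequality give, for $\varphi\in W^{s,p}_0(B_4)\cap L^2(\R^N)$,
\begin{equation}\label{sob}
\int|\varphi|^{p+\frac{2ps}N}\,dx\le\gamma[\varphi]^p\Big(\int\varphi^2\,dx\Big)^{\frac{ps}N}.
\end{equation}
We also need two standard facts \cite[Lemmas 7.1 and 6.1]{G}.

\begin{lemma}\label{fc}
{\rm (Fast convergence)} Let $Y_n\ge0$ satisfy $Y_{n+1}\le Cb^nY_n^{1+\eta}$, with $C,\eta>0$ and $b>1$. If $Y_0\le C^{-1/\eta}b^{-1/\eta^2}$, then $Y_n\to0$.
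\end{lemma}

\begin{lemma}\label{abs}
{\rm (Absorption)} Let $Z\ge0$ be bounded on $[a,b]$, and let $\vartheta\in(0,1)$ and $A,\alpha>0$. If $Z(\sigma)\le\vartheta Z(\sigma')+A(\sigma'-\sigma)^{-\alpha}$ whenever $a\le\sigma<\sigma'\le b$, then $Z(a)\le\gamma(\alpha,\vartheta)A(b-a)^{-\alpha}$.
\end{lemma}

\section{$L^r$-$L^\infty$ estimate}\label{sec3}

In the following lemma the speed of the level $\ell$ compensates for the long-range interactions. No sign condition is imposed on $u$.

\begin{lemma}\label{dg}
Let $0<a<b\le4$ with $d=b-a\le1$. Let $u$ be a solution near $\overline B_b\times[t_1,t_2]$, let $\ell$ be absolutely continuous, and put $z=u-\ell$. Assume that $z\le S$ in $Q=B_b\times(t_1,t_2)$ for some $S>0$, and that a.e.\ in $B_{a+d/2}\times(t_1,t_2)$
\begin{equation}\label{dg1}
4C_2\int_{B_b^c}\frac{z_+^{p-1}(y,\tau)}{|x-y|^{N+ps}}\,dy-C_1\int_{\R^N}\frac{z_-^{p-1}(y,\tau)}{|x-y|^{N+ps}}\,dy\le\ell'(\tau).
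\end{equation}
Let $0\le\theta<t_2-t_1$. If $\theta>0$, set $H=1+S^{2-p}/\theta$. If $\theta=0$, set $H=1$ and assume $z(\cdot,t_1)\le0$ in $B_b$. There is $\gamma_0$, depending on the data, such that
\begin{equation}\label{dg2}
|Q\cap\{z>0\}|\le\frac{S^{2-p}}{\gamma_0}\Big(\frac{d^p}H\Big)^{\frac{N+ps}{ps}}
\end{equation}
implies $z\le S/2$ in $B_a\times[t_1+\theta,t_2]$.
\end{lemma}

\begin{proof}
For $n\ge0$ set
\[\rho_n=a+2^{-n-1}d,\qquad\tau_n=t_1+\theta(1-2^{-n}),\qquad k_n=\tfrac S2(1-2^{-n}),\]
and let $Y_n$ be the measure of $\{z>k_n\}$ in $B_{\rho_n}\times(\tau_n,t_2)$. Take $\xi\in C^1_c(B_{(\rho_n+\rho_{n+1})/2})$ with $0\le\xi\le1$, $\xi=1$ in $B_{\rho_{n+1}}$ and $|\nabla\xi|\le\gamma2^n/d$. Let $w=(z-k_n)_+$ and $\varphi=w\xi^p$. At a fixed time we bound
\[e(x,y)=J(u(x)-u(y))(\varphi(x)-\varphi(y))\]
from below. Up to symmetry, $e$ can be non-zero only in three cases.

$(a)$ Let $w(x)>0=w(y)$. Then
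\[e\ge(w(x)+z_-(y))^{p-1}\varphi(x)\ge\tfrac12(w\xi)^p(x)+\tfrac12z_-^{p-1}(y)\varphi(x).\]

$(b)$ Let $w(x)\ge w(y)>0$ with $x,y\in B_{\rho_n}$. Put $\bar\xi=\max\{\xi(x),\xi(y)\}$ and $\Delta=(w(x)-w(y))\bar\xi$. Then
\[\varphi(x)-\varphi(y)\ge\bar\xi^{p-1}\big(\Delta-pS|\xi(x)-\xi(y)|\big),\qquad|(w\xi)(x)-(w\xi)(y)|\le\Delta+S|\xi(x)-\xi(y)|.\]
Young's inequality gives $e\ge\gamma^{-1}|(w\xi)(x)-(w\xi)(y)|^p-\gamma S^p|\xi(x)-\xi(y)|^p$.

$(c)$ Let $w(x),w(y)>0$ with $x\in B_{\rho_n}$ and $y\notin B_{\rho_n}$. Since $J(A-B)\ge A^{p-1}-2B^{p-1}$ for $A,B\ge0$, we have $e\ge(w\xi)^p(x)-2z_+^{p-1}(y)\varphi(x)$.

We multiply these inequalities by $K$, use the kernel bounds on each term according to its sign, and integrate. For $x\in{\rm supp}\,\xi$,
\[\int_{B_b\setminus B_{\rho_n}}\frac{z_+^{p-1}(y)}{|x-y|^{N+ps}}\,dy\le\gamma(2^n/d)^{ps}S^{p-1},\]
and the other long-range terms are covered by \eqref{dg1}. Thus Proposition \ref{chain} yields
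\[\frac12\frac d{d\tau}\int w^2\xi^p\,dx+\frac1\gamma[w\xi]^p\le\gamma2^{pn}d^{-p}S^p\,|B_{\rho_n}\cap\{w(\cdot,\tau)>0\}|.\]
If $\theta>0$, we integrate against the piecewise linear cutoff that rises from $0$ at $\tau_n$ to $1$ at $\tau_{n+1}$. If $\theta=0$, we integrate from $t_1$. In both cases
\[\sup_{\tau_{n+1}<\tau<t_2}\int(w\xi)^2\,dx+\int_{\tau_{n+1}}^{t_2}[w\xi]^p\,d\tau\le\gamma2^{pn}d^{-p}S^pHY_n.\]
On the set measured by $Y_{n+1}$ we have $w\xi\ge2^{-n-2}S$. So \eqref{sob} gives
\[Y_{n+1}\le\gamma^{n+1}(d^{-p}H)^{1+\frac{ps}N}S^{(p-2)\frac{ps}N}\,Y_n^{1+\frac{ps}N}.\]
By \eqref{dg2} and Lemma \ref{fc}, $Y_n\to0$. The conclusion follows from the continuity of $z$.
\end{proof}

We apply the lemma first to $u$ and then to $-u$.

\begin{lemma}\label{sup}
Let $r>0$ with $\lambda_r>0$, let $0<a<b\le4$ with $b-a\le1$, and let $u$ be a solution near $\overline B_b\times[0,1]$. Then, with $\gamma$ depending on the data, $r$ and $b-a$,
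\[\sup_{B_a\times[1/2,1]}u\le\gamma\Big(Y^{\frac{ps}{\lambda_r}}+1+\int_0^1F_+\,d\tau\Big),\qquad Y=\int_0^1\int_{B_b}u_+^r\,dx\,d\tau.\]
\end{lemma}

\begin{proof}
For $\sigma\in[0,1]$ let $Z(\sigma)$ be the supremum of $u_+$ over $Q_\sigma=B_{a+\sigma(b-a)}\times[(1-\sigma)/2,1]$. Fix $\sigma<\sigma'$ and suppose that $S=Z(\sigma')\ge1$. We use Lemma \ref{dg} between $Q_\sigma$ and $Q_{\sigma'}$, with
\[d=(\sigma'-\sigma)(b-a),\qquad\theta=\frac{\sigma'-\sigma}2,\qquad\ell(\tau)=\frac S4+4C_2\Big(\frac{11}d\Big)^{N+ps}\int_0^\tau F_+.\]
Condition \eqref{dg1} holds, because $z_+\le u_+$ and $1+|y|\le11|x-y|/d$ in its first integral. Also $H\le2S^{2-p}/\theta$ and $|Q_{\sigma'}\cap\{z>0\}|\le(4/S)^rY$. Hence, for a suitable $\alpha>0$, condition \eqref{dg2} holds as soon as $S^{\lambda_r/(ps)}\ge\gamma(\sigma'-\sigma)^{-\alpha}Y$, and then $Z(\sigma)\le S/2+\ell(1)$. If this requirement fails, or if $S<1$, we use $Z(\sigma)\le S$ instead. In every case, after enlarging $\alpha$,
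\[Z(\sigma)\le\frac34Z(\sigma')+\frac\gamma{(\sigma'-\sigma)^\alpha}\Big(Y^{\frac{ps}{\lambda_r}}+1+\int_0^1F_+\,d\tau\Big).\]
Lemma \ref{abs} completes the proof.
\end{proof}

\begin{lemma}\label{wh}
Let $u$ be a solution near $\overline B_{2\rho}(x_0)\times[0,t]$, non-negative in this cylinder. Then $\T_+\le\gamma(\mu+\nu)$.
\end{lemma}

\begin{proof}
Normalize, and put $c=2^{-N-ps}C_1$ and $S=c\T_+$. We may assume $S>0$. For $\gamma_1>0$ to be fixed, let
\[\ell(\tau)=\int_0^\tau\big(cF_+-\gamma_1F_--\gamma_1S^{p-1}\big)\le S,\qquad z=(-u)-(-\ell).\]
In $B_2$ we have $z\le S$ and $z(\cdot,0)\le0$. In all of $\R^N$,
\[z_+^{p-1}\le S^{p-1}+u_-^{p-1},\qquad z_-^{p-1}\ge u_+^{p-1}-S^{p-1}.\]
For $x\in B_{3/2}$ we have $|x-y|\le2(1+|y|)$ for all $y$, and $|x-y|\ge(1+|y|)/6$ for $y\notin B_2$. Take $a=1$, $b=2$, and $\gamma_1$ large in terms of the data. Then the left-hand side of \eqref{dg1} is at most $\gamma_1(S^{p-1}+F_-)-cF_+=-\ell'$.

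So Lemma \ref{dg} applies to the solution $-u$ with level $-\ell$ and $\theta=0$. Either $S^{2-p}<\gamma_0|B_2|$, or
\[\inf_{B_1}u(\cdot,1)\ge\ell(1)-\frac S2=\frac S2-\gamma_1\T_--\gamma_1S^{p-1}.\]
As $p-1<1$, both alternatives give $S\le\gamma(\mu+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}{\rm(i)}]
Lemma \ref{wh} and $\T_-\le\mu$ show that
\begin{equation}\label{P}
\nu+\T_++\T_-\le\gamma P.
\end{equation}
Now normalize, apply Lemma \ref{sup} with $a=1$ and $b=2$, and scale back.
\end{proof}

\section{$L^1$-$L^1$ and $L^1$-$L^\infty$ estimates}\label{sec4}

The positive tail governs the gain of mass, and the negative tail governs its loss.

\begin{lemma}\label{mass}
Let $0<a<b\le4$ and $0\le t_2-t_1\le1$. Let $u$ be a solution near $\overline B_b\times[t_1,t_2]$, non-negative in this cylinder. Set $m_+=\int_{B_b}u(x,t_1)\,dx$ and $m_-=\int_{B_b}u(x,t_2)\,dx$. For either sign, with $\gamma$ depending on the data and $b-a$,
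\[\sup_{t_1\le\tau\le t_2}\int_{B_a}u(x,\tau)\,dx\le\gamma\Big(m_\pm+1+\int_{t_1}^{t_2}F_\pm\,d\tau\Big).\]
\end{lemma}

\begin{proof}
Let $a\le\sigma<\sigma'\le b$ and $d=\sigma'-\sigma$. Take $\xi\in C^1_c(B_{\sigma+d/2})$ with $0\le\xi\le1$, $\xi=1$ in $B_\sigma$ and $|\nabla\xi|\le4/d$. Set
\[\eps=\frac{2-p}p,\qquad\kappa=(1+\eps)(p-1)\in(p-1,1),\qquad g_\pm(z)=2\mp(1+z_+)^{-\eps}\in[1,3],\]
and let $G_\pm(z)=\int_0^zg_\pm$ and $\varphi=g_\pm(u)\xi^p$.

Let $x,y\in B_{\sigma'}$ with $u(x)\ge u(y)$. Put $\bar\xi=\max\{\xi(x),\xi(y)\}$ and $\Delta=(u(x)-u(y))\bar\xi$. The difference $\varphi(x)-\varphi(y)$ equals $(g_\pm(u(x))-g_\pm(u(y)))\bar\xi^p$, up to an error of at most $3p\bar\xi^{p-1}|\xi(x)-\xi(y)|$. By the mean value theorem and Young's inequality,
\begin{align*}
\pm J(u(x)-u(y))(\varphi(x)-\varphi(y))&\ge\eps(1+u(x))^{-1-\eps}\Delta^p-3p\Delta^{p-1}|\xi(x)-\xi(y)|\\
&\ge-\gamma(1+u(x))^\kappa|\xi(x)-\xi(y)|^p.
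\end{align*}
If $x\in{\rm supp}\,\xi$ and $y\notin B_{\sigma'}$, then $|x-y|\ge d(1+|y|)/\gamma$ and $\pm J(u(x)-u(y))\ge-u^{p-1}(x)-u_\pm^{p-1}(y)$. Proposition \ref{chain} therefore gives
\[\pm\frac d{d\tau}\int G_\pm(u)\xi^p\,dx\le\frac\gamma{d^{N+ps}}\Big[\int_{B_{\sigma'}}(1+u)^\kappa\,dx+F_\pm(\tau)\Big].\]
We integrate over $(t_1,\tau)$ for the upper sign and over $(\tau,t_2)$ for the lower one, and use $u\le G_\pm(u)\le3u$. With $Z(\sigma)=\sup_\tau\int_{B_\sigma}u\,dx$, H\"older's inequality yields
\[Z(\sigma)\le3m_\pm+\frac\gamma{d^{N+ps}}\Big[(1+Z(\sigma'))^\kappa+\int_{t_1}^{t_2}F_\pm\,d\tau\Big].\]
Since $\kappa<1$, we conclude by Young's inequality and Lemma \ref{abs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int} (conclusion)]
Normalize. Let $m$ be the minimum of $\int_{B_2}u(x,\tau)\,dx$ over $[0,1]$, attained at $\tau_0$. Apply Lemma \ref{mass} on $[\tau_0,1]$ with the upper sign and on $[0,\tau_0]$ with the lower sign. Together with \eqref{P}, this proves (ii).

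For (iii) we work at a smaller scale, in order to keep the dependence on $P$ linear. Let $E=1+\T_++\T_-$ and define $\varrho\le1/2$ by
\[\varrho^{-\beta}=2^\beta\big(E+m^{ps/\lambda_1}\big).\]
By \eqref{exp}, $m\le\varrho^{N-\beta}$. Fix $x\in B_1$ and put $\Theta=\T(u,x,\varrho,0,1)$. For $\varrho\le\varrho'\le1/2$, part (ii) in the ball $B_{\varrho'}(x)$ gives
\begin{equation}\label{avg}
\sup_{0\le\tau\le1}\fint_{B_{\varrho'}(x)}u(y,\tau)\,dy\le\gamma(\varrho^{-\beta}+\Theta).
\end{equation}
The region $|y-x|\ge1/4$ contributes at most $\gamma E$ to $\Theta$. We cover the rest by $B_\varrho(x)$ and dyadic annuli, and use Jensen's inequality and \eqref{avg} on each piece. This gives
\[\Theta\le\gamma E+\gamma\varrho^{-ps}(\varrho^{-\beta}+\Theta)^{p-1}.\]
Since $E\le\varrho^{-\beta}$ and $ps=\beta(2-p)$, Young's inequality shows that $\Theta\le\gamma\varrho^{-\beta}$. Now apply part (i) with $r=1$ in $B_{\varrho/2}(x)$, and use \eqref{avg}. We obtain $u(x,\tau)\le\gamma\varrho^{-\beta}$ for $\tau\in[1/2,1]$, which by \eqref{P} is (iii).
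\end{proof}

\begin{remark}\label{cex}
In Theorem \ref{int}(ii) and (iii), $P$ cannot be replaced by a function of $\nu$ and $\T_-$ alone. Let $\Omega=B_5$ and $D=B_1(10e_1)$. Let $K=1$ on $(\Omega\times D)\cup(D\times\Omega)$ and $K=|x-y|^{-N-ps}$ elsewhere. For every $M>0$,
\[u(x,\tau)=2|D|M^{p-1}\tau+M\chi_D(x)\]
solves \eqref{eq} in $\Omega\times\R$ and is globally non-negative for $\tau\ge0$. Its mass in $B_2$ vanishes at $\tau=0$, while its mass in $B_1$ at $\tau=1$ is unbounded in $M$. Distant perturbations are used in a similar way in \cite{CDS}. The proof of \cite[Theorem 1.2]{CCI} treats only the case where the supremum is attained before the infimum, which is the case needed there for extinction.
\end{remark}

\section{Harnack and decay estimates}\label{sec5}

The next lemma turns mass into positivity without any upper bound on $u$.

\begin{lemma}\label{pos}
Let $p>p_*$. There exist $\Lambda,\delta>0$, depending on the data, with $\delta^{2-p}\le1/2$, such that under \eqref{H}
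\[\int_{B_{2\rho}(x_0)}u(x,0)\,dx\ge\Lambda\rho^N\nu\quad\Longrightarrow\quad\mu>\delta\nu.\]
\end{lemma}

\begin{proof}
Normalize, and let $m=\int_{B_2}u(x,0)\,dx\ge\Lambda$, with $\Lambda$ to be chosen. Pick $h\in(0,1/4)$ with $1+2h\in I$. Let $v$ be given by Proposition \ref{ex} for
\[D=B_3,\qquad T=1+2h,\qquad v_0=\frac\Lambda m\,u(\cdot,0)\chi_{B_2}.\]

\emph{Step 1: a lower bound for $v$.} Apply Lemma \ref{mass} to $v$ on $[t_1,\tau]$ with the lower sign, and let $t_1\to0$. Since $v\ge0$ everywhere,
\[\Lambda\le\gamma_1\Big(\int_{B_{7/3}}v(x,\tau)\,dx+1\Big)\qquad\text{for all }\tau\in(0,1],\]
with $\gamma_1$ depending only on the data. We fix $\Lambda=2\gamma_1$, so that the last integral is at least $1$.

The total mass of $v$ is at most $\Lambda$, and $v^{p-1}\le1+v$. Hence Lemma \ref{sup}, used on $[h,1+h]$ with $r=1$, $a=7/3$ and $b=8/3$, gives $v\le\gamma$ in $B_{7/3}\times[3/4,1]$. It follows that $\int_{B_{7/3}}v^{p-1}(x,\tau)\,dx\ge1/\gamma$ for $\tau\in[3/4,1]$. For $0<\theta\le1/4$, Lemma \ref{wh} on $[1-\theta,1]$ now yields
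\[\theta\le\gamma\Big(\inf_{B_1}v(\cdot,1)+\theta^{\frac1{2-p}}\Big).\]
Because $1/(2-p)>1$, a small $\theta$ depending on the data gives $\inf_{B_1}v(\cdot,1)\ge1/\gamma$.

\emph{Step 2: comparison.} Set
\[\ell(\tau)=2\cdot5^{N+ps}C_2\int_0^\tau F_-,\qquad\varphi=(v-u_+-\ell)_+.\]
Then $\varphi$ vanishes outside $B_3$ and at $\tau=0$. Testing both equations with $\varphi$ (see Appendix \ref{app}), we get for $t'\in(0,1]$
\begin{equation}\label{cmp}
\frac12\int\varphi^2(x,t')\,dx=\int_0^{t'}\Big[\E_\tau(u,\varphi)-\E_\tau(v,\varphi)-\ell'\int\varphi\,dx\Big]\,d\tau.
\end{equation}
At each time $\varphi$ is a non-decreasing function of $v-u_+$, and $J$ is increasing. Hence $\E_\tau(u_+,\varphi)\le\E_\tau(v,\varphi)$. Next, $u=u_+$ in $B_4$, and $|x-y|\ge(1+|y|)/5$ for $x\in B_3$, $y\notin B_4$. By subadditivity of the power $p-1$,
\[\E_\tau(u,\varphi)-\E_\tau(u_+,\varphi)\le2\int_{B_3}\varphi(x,\tau)\int_{B_4^c}u_-^{p-1}(y,\tau)K(x,y,\tau)\,dy\,dx\le\ell'\int\varphi\,dx.\]
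So \eqref{cmp} forces $\varphi=0$. Thus $v(\cdot,1)\le u(\cdot,1)+\gamma\T_-$ in $B_1$, and Step 1 gives $\mu\ge1/\gamma$.
\end{proof}

At $p=p_1$ all scales contribute equally to $\int u^{p-1}$, and each scale feeds the larger ones.

\begin{lemma}\label{crit}
Let $p=p_1$, and let \eqref{H} hold with $x_0=0$ and $\rho=t=1$. Then
\[m:=\int_{B_2}u(x,0)\,dx\le\gamma\exp(\gamma\mu^{2-p}).\]
\end{lemma}

\begin{proof}
By \eqref{exp}, $\beta=N+ps$ and $\beta(p-1)=N$. Assume $m>0$, and define $\varrho_1,\varrho_2$ by
\[m=3^N\Lambda\varrho_1^{-\beta},\qquad\varrho_2^{-\beta}=\gamma_2(1+\mu),\]
where $\gamma_2\ge4^\beta$ will be fixed shortly. With $L=\log(\varrho_2/\varrho_1)$ we have $m=3^N\Lambda\gamma_2(1+\mu)e^{\beta L}$. It suffices to prove that $L\le\gamma(1+\mu)^{2-p}$, and we may assume $L>0$.

By Fubini's theorem there is $x_1\in B_3$ with
\[\int_{B_{\varrho_1}(x_1)}u(x,0)\,dx\ge3^{-N}\varrho_1^Nm=\Lambda\varrho_1^{N-\beta}.\]
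Let $\varrho\in[\varrho_1,\varrho_2]$ and $\tau\in[1/2,1]$. Since $\varrho\le1/4$ and $\beta>N$, Lemma \ref{pos} applies with center $x_1$, radius $\varrho$ and final time $\tau$. It gives
\[\inf_{B_\varrho(x_1)}u(\cdot,\tau)+\T(u_-,x_1,\varrho,0,\tau)\ge\delta\,2^{-\frac1{2-p}}\varrho^{-\beta}.\]
As $u_-=0$ in $B_4$, the tail here is at most $5^{N+ps}\mu$. We fix $\gamma_2$ so large that it is at most half of the right-hand side. The infimum then dominates both this tail and $\varrho^{-\beta}/\gamma$, so Lemma \ref{wh} gives
\begin{equation}\label{crit1}
\gamma\inf_{B_\varrho(x_1)}u(\cdot,\tau)\ge\varrho^{-\beta}+\T(u_+,x_1,\varrho,0,\tau).
\end{equation}

For $0\le l\le L$ and $0\le\theta\le1/2$ define
\[h(l,\theta)=\varrho^\beta\inf_{B_\varrho(x_1)}u\big(\cdot,\tfrac12+\theta\big),\qquad\varrho=\varrho_1e^l.\]
Polar coordinates and $\beta(p-1)=N$ show that
\begin{equation}\label{crit2}
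\int_0^\theta\int_0^lh^{p-1}\le\gamma\int_{1/2}^{1/2+\theta}\int_{B_\varrho(x_1)}u^{p-1}\,dx\,d\tau.
\end{equation}
Since $\beta=N+ps$, inequalities \eqref{crit1} and \eqref{crit2} give a structural $c>0$ such that
\[h(l,\theta)\ge c+c\int_0^\theta\int_0^lh^{p-1}.\]
In particular $A=\inf_{l,\theta>0}h(l,\theta)(l\theta)^{-1/(2-p)}$ is positive and finite. Inserting $h\ge A(l\theta)^{1/(2-p)}$ in the integral gives $A\ge c(2-p)^2A^{p-1}$, hence $A\ge1/\gamma$. Finally, by \eqref{crit2} and Lemma \ref{wh},
\[L^{\frac1{2-p}}\le\gamma\int_0^{1/2}\int_0^Lh^{p-1}\le\gamma\T_+\le\gamma(1+\mu).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{har} (conclusion)]
For every $p>p_*$, Lemma \ref{pos} and Theorem \ref{int}(iii) show that
\begin{equation}\label{small}
\mu\le\delta\nu\quad\Longrightarrow\quad\sup_{B_\rho(x_0)\times[t/2,t]}u\le\gamma\nu.
\end{equation}
This contains the third case of \eqref{har1}. After normalization, the second case follows from Lemma \ref{crit} and Theorem \ref{int}(iii). For the first case we use Theorem \ref{int}(i) with $r=p-1$. Here $ps/\lambda_{p-1}>1$, and by Lemma \ref{wh}
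\[\int_0^1\int_{B_2}u^{p-1}\,dx\,d\tau\le\gamma\T_+\le\gamma(1+\mu).\]

To prove \eqref{har2} for $k>0$, let $\theta=(k/\delta)^{2-p}\rho^{ps}\le t$. On the interval $[t-\theta,t]$ the number $\nu$ becomes $k/\delta$, and $\mu$ does not increase. So \eqref{small} applies there, and $\theta/2\ge k^{2-p}\rho^{ps}$. The case $k=0$ follows by letting $k\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dec}]
Apply \eqref{small} on the interval $[2\tau-T_*,T_*]$, where $\mu=0$.
\end{proof}

\begin{remark}\label{gap}
Let $\gamma,\delta$ be as in \eqref{har2}, let $k_0=u(x_0,t_0)>0$ and $\theta=(k_0/(2\gamma))^{2-p}\rho^{ps}$. Assume that $t_0\ge(2k_0/\delta)^{2-p}\rho^{ps}$, and that \eqref{H} holds on $[0,t_0+\theta]$ with $\T_-\le k_0/(4\gamma)$. Then
\[\frac1{2\gamma}\sup_{B_\rho(x_0)\times[t_0-\theta,t_0]}u\le u(x_0,t_0)\le4\gamma\inf_{B_\rho(x_0)\times[t_0,t_0+\theta]}u.\]
The first inequality follows from \eqref{har2} with $t=t_0$ and $k=2k_0$. If the second failed at some $t\in[t_0,t_0+\theta]$, then \eqref{har2} with $k=k_0/(2\gamma)$ would give $k_0\le k_0/2$.
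\end{remark}

\section{Two-sided bounds and optimality}\label{sec6}

\begin{remark}\label{trace}
Let $u\ge0$ be a solution in $\R^N\times(0,T)$ and let $t<T$. By Lemma \ref{mass} with the lower sign, the mass of $u(\cdot,\tau)$ in each ball stays bounded as $\tau\to0$. So an initial trace exists. By Lemma \ref{wh} on $[\tau,t]$ with $\tau\to0$, the quantity $\T(u,x,\rho,0,t)$ is finite. If $p>p_*$ and a trace vanishes, Theorem \ref{int}(iii) gives $u(x,t)\le\gamma(\nu+\T(u,x,\rho,0,t))$, and this tends to $0$ as $\rho\to\infty$.
\end{remark}

Until the end of the proof of Theorem \ref{two} we assume its hypotheses. Replacing $u$ by $t^{-1/(2-p)}u(x,t\tau)$, we reduce to $t=1<T$. We write
\[q=p-1,\qquad R(x)=R(x,1),\qquad\G=\G_1,\qquad U=R^{-\beta},\]
so that $R^{-ps}=U^{1-q}$. The threshold $\rho^{N-\beta}$ in the definition of $R$ decreases with $\rho$, and $B_\rho(y)\subset B_{\rho+|x-y|}(x)$. Hence $R$ is $1$-Lipschitz. Integrating over $B_{R(x)}(x)$ only, we find
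\begin{equation}\label{g0}
U\le\gamma\,\G U.
\end{equation}
For measurable $f\ge0$ we also have
\begin{gather}
\G f(x)\asymp\int_{R(x)}^\infty\Big(\int_{B_\varrho(x)}f^q\,dy\Big)\frac{d\varrho}{\varrho^{N+ps+1}},\label{g1}\\
\G f(y)\le\G\big[f\chi_{B_{2\varrho}(x)}\big](y)+\gamma\,\G f(x)\qquad\text{for }\varrho\ge R(x),\ y\in B_\varrho(x).\label{g2}
\end{gather}
The first relation is Fubini's theorem. The second holds because $3|y-z|\ge R(x)+|x-z|$ for $z\notin B_{2\varrho}(x)$.

We start with a comparison principle for $\G$, which needs no growth condition beyond finiteness.

\begin{lemma}\label{sub}
Let $f,g\ge0$ be measurable, with $f\le A\,\G f<\infty$ and $0<\G g\le Ag<\infty$ everywhere. Then $f\le\gamma g$, with $\gamma$ depending on $N,p,s,A$.
\end{lemma}

\begin{proof}
Fix $x$. For $y\in B_{R(x)}(x)$ we have $\G g(x)\le\gamma\G g(y)\le\gamma g(y)$. Hence $R(x)^{-ps}(\G g(x))^q\le\gamma\G g(x)$, that is,
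\begin{equation}\label{sub1}
U(x)\le\gamma\,\G g(x).
\end{equation}
Consider the Radon measures $\omega_f=f^q\,dy$ and $\omega_g=g^q\,dy$. For $\varrho\ge R(x)$ set
\[\mathcal M(y)=\sup_{a>0}\frac{\omega_f(B_{2\varrho}(x)\cap B_a(y))}{\omega_g(B_a(y))}.\]
The kernel of $\G$ at the point $y$ is radially decreasing about $y$. So the layer-cake formula gives
\[\G\big[f\chi_{B_{2\varrho}(x)}\big]\le\mathcal M\,\G g\le A\mathcal Mg.\]
The centered maximal operator of any Radon measure in $\R^N$ is of weak type $(1,1)$, with a dimensional constant \cite[Theorem 2.19]{M}. Thus $\omega_g(\{\mathcal M>l\})\le\gamma\omega_f(B_{2\varrho}(x))/l$ for all $l>0$. As $q<1$,
\begin{align*}
\int_{B_\varrho(x)}\mathcal M^q\,d\omega_g&\le\int_0^\infty ql^{q-1}\min\Big\{\omega_g(B_\varrho(x)),\frac{\gamma\omega_f(B_{2\varrho}(x))}l\Big\}\,dl\\
&\le\gamma\,\omega_f(B_{2\varrho}(x))^q\,\omega_g(B_\varrho(x))^{1-q}.
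\end{align*}
Together with $f\le A\G f$ and \eqref{g2}, this yields
\[\omega_f(B_\varrho(x))\le\gamma\,\omega_f(B_{2\varrho}(x))^q\,\omega_g(B_\varrho(x))^{1-q}+\gamma\varrho^N(\G f(x))^q.\]
We integrate as in \eqref{g1} and use H\"older's inequality:
\[\G f(x)\le\gamma(\G f(x))^q\big[(\G g(x))^{1-q}+U(x)^{1-q}\big].\]
Since $\G f(x)$ is finite, \eqref{sub1} gives $\G f(x)\le\gamma\G g(x)$, and the claim follows.
\end{proof}

The link with the evolution is provided by
\[\Theta(x,\tau)=U(x)+\T(u,x,R(x),0,\tau)=U(x)+\int_0^\tau\G[u(\cdot,\tau')](x)\,d\tau'.\]

\begin{lemma}\label{rep}
For all $x\in\R^N$,
\begin{gather}
\Theta(x,\tau)\le\gamma u(x,\tau)\qquad\text{if }\tau\in[1/2,2],\ \tau<T,\label{rep1}\\
u(x,1)+\sup_{0<\tau\le1}\fint_{B_{R(x)/4}(x)}u(y,\tau)\,dy\le\gamma\Theta(x,1).\label{rep2}
\end{gather}
\end{lemma}

\begin{proof}
Write $R=R(x)$, and let $(\tau_n)$ be the sequence defining $u_0$. Since $\beta>N$, there is a structural $A\ge1$ such that $\rho=AR$ satisfies
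\[\liminf_n\int_{B_{2\rho}(x)}u(y,\tau_n)\,dy\ge u_0(B_{2R}(x))>(2R)^{N-\beta}\ge2^{\frac1{2-p}}\Lambda\rho^{N-\beta}.\]
Lemma \ref{pos} on $[\tau_n,\tau]$, with $n$ large, gives $U(x)\le\gamma u(x,\tau)$. Lemma \ref{wh} on the same interval, with radius $R$, then gives \eqref{rep1} as $n\to\infty$.

On the other hand,
\[\limsup_n\int_{B_{R/2}(x)}u(y,\tau_n)\,dy\le u_0(B_{3R/4}(x))\le\gamma R^{N-\beta}.\]
Apply Theorem \ref{int}(ii) and (iii) on $[\tau_n,1]$ with $\rho=R/4$. Since $P\le\gamma\Theta(x,1)$, we obtain \eqref{rep2} in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two} (conclusion)]
Let $f=u(\cdot,1)$.

\emph{Step 1: $f\le\gamma\G f<\infty$.} By Lemma \ref{rep} and Jensen's inequality,
\[\fint_{B_{R(y)/4}(y)}u^q(z,\tau)\,dz\le\gamma f^q(y)\qquad\text{for }0<\tau\le1.\]
Multiply by $(R(x)+|x-y|)^{-N-ps}$, integrate in $y$, and exchange the integrals. Every $y\in B_{R(z)/5}(z)$ satisfies
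\[z\in B_{R(y)/4}(y),\qquad R(y)\le\tfrac65R(z),\qquad R(x)+|x-y|\le\tfrac65\big(R(x)+|x-z|\big).\]
Therefore $\G[u(\cdot,\tau)]\le\gamma\G f$. Moreover $U\le\gamma\G U\le\gamma\G f$, by \eqref{g0} and \eqref{rep1}. So \eqref{rep2} gives $f\le\gamma\G f$.

For finiteness, fix $1<\bar\tau<\min\{2,T\}$. Lemma \ref{rep} gives $f\le\gamma u(\cdot,\tau)$ for $\tau\in[1,\bar\tau]$. Hence $(\bar\tau-1)\G f\le\gamma\Theta(\cdot,\bar\tau)<\infty$.

\emph{Step 2: proof of {\rm(i)}.} By \eqref{g0} and $q<1$, the function $V_0=cU$ satisfies $V_0\le\G V_0$ for a small structural $c>0$. The iterates $V_{n+1}=\G V_n$ thus increase to a function $V$ with $V=\G V$. We claim that, for a small structural $\eps>0$ and all $n$,
\[u\big(\cdot,\tfrac12+\theta\big)\ge\eps\,\theta^{\frac1{2-p}}V_n\qquad\text{for }0\le\theta\le\tfrac12.\]
For $n=0$ this follows from \eqref{rep1}. If it holds for $n$, then \eqref{rep1} gives
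\[\gamma u\big(\cdot,\tfrac12+\theta\big)\ge\eps^qV_{n+1}\int_0^\theta a^{\frac q{1-q}}\,da=(2-p)\eps^q\theta^{\frac1{2-p}}V_{n+1}.\]
This is the claim for $n+1$, provided that $\eps^{2-p}\le(2-p)/\gamma$. Consequently $V\le\gamma f<\infty$. Conversely, $f\le\gamma V$ by Step 1 and Lemma \ref{sub}. The same lemma shows that any two positive finite fixed points of $\G$ are comparable.

\emph{Step 3: proof of {\rm(ii)}.} We must show that $f\asymp g$, where $g=\G U$. Step 2 gives $g=c^{-q}V_1\le\gamma f$. By Step 1 and Lemma \ref{sub}, it remains to prove $\G g\le\gamma g$.

Fix $x$ and $\varrho\ge R(x)$. By Vitali's lemma there are points $z_i\in B_{2\varrho}(x)$, with $R_i=R(z_i)\le3\varrho$, such that the balls $D_i=B_{R_i/2}(z_i)$ cover $B_{2\varrho}(x)$ and the balls $D_i'=B_{R_i/10}(z_i)\subset B_{3\varrho}(x)$ are disjoint. Since $R$ is $1$-Lipschitz,
\[\G[U\chi_{D_i}](y)\le\gamma R_i^{N-\beta q}(R_i+|y-z_i|)^{-N-ps}.\]
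By \eqref{exp} and $\lambda_{p-1}>0$, the $q$-th power of the right-hand side is integrable, and
\[\int_{\R^N}\big(\G[U\chi_{D_i}]\big)^q\,dy\le\gamma R_i^{q(N-\beta q)-\lambda_{p-1}}=\gamma R_i^{N-\beta q}\le\gamma\int_{D_i'}U^q\,dy.\]
Using \eqref{g2} and the subadditivity of the $q$-th power, we obtain
\[\int_{B_\varrho(x)}g^q\,dy\le\gamma\int_{B_{3\varrho}(x)}U^q\,dy+\gamma\varrho^Ng^q(x).\]
Now \eqref{g1} and \eqref{g0} give $\G g\le\gamma g+\gamma U^{1-q}g^q\le\gamma g$.

\emph{Step 4: proof of {\rm(iii)}.} Normalizing with $\rho=R_t$, we may assume $M=R_t=1$. Then $\max\{1,|x|-1\}\le R(x)\le1+|x|$. With $\langle x\rangle=1+|x|$, it follows that
\[\G W(x)\asymp\langle x\rangle^{-N-ps}\int_{|y|<\langle x\rangle}W^q\,dy+\int_{|y|\ge\langle x\rangle}\frac{W^q(y)}{|y|^{N+ps}}\,dy.\]
By \eqref{exp}, the first integral is comparable to $1$, $[\log(2+|x|)]^{1/(2-p)}$ or $\langle x\rangle^{N+ps-\beta}$, according as $p>p_1$, $p=p_1$ or $p<p_1$. In each case the first term is comparable to $W(x)$.

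Also $W(y)\le\gamma W(x)$ for $|y|\ge|x|$, and $\langle x\rangle^{-\beta}\le\gamma W(x)$. So the second term is at most $\gamma\langle x\rangle^{-ps}W^q(x)\le\gamma W(x)$. Thus $\G W\asymp W$, and two applications of Lemma \ref{sub} give $W\asymp V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $u$ be given by Proposition \ref{ex} with $D=\R^N$ and initial datum $\eps\chi_{B_1}$. In this proof constants may depend on $u$ and $t$, but not on $\rho$. If $u(\cdot,t)\not\equiv0$, then $Z_\rho\asymp\rho^\beta$ for large $\rho$.

If $p>p_*$, take $t=T/2$ and $\eps$ so small that $R_t\ge1$. By Theorem \ref{two}(iii) and \eqref{exp}, $z_\rho$ is comparable to $\rho^{\lambda_{p-1}/(2-p)}$, $(\log\rho)^{1/(2-p)}$ or $1$, according as $p>p_1$, $p=p_1$ or $p<p_1$. This gives the first three assertions.

If $p\le p_*$, then $\beta\le N$. Take $\eps=1$ and $t$ so small that $u(\cdot,t)\not\equiv0$. Since $u(\cdot,t)\in L^1(\R^N)$,
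\[z_\rho\le\gamma\rho^{\beta-N}\int_{B_\rho\setminus B_{\rho/2}}u(x,t)\,dx\to0.\]
Finally, \eqref{H} holds on $[t/2,t]$ for every $\rho$, and passing to this interval changes $\nu$ by a fixed factor. So for $p\le p_*$ and large $\rho$, \eqref{har2} fails with $k=\mu$.
\end{proof}

\appendix
\section{Time mollifications}\label{app}

For a function $f$ of time, let $f_h(\tau)=h^{-1}\int_\tau^{\tau+h}f$.

\begin{proof}[Proof of Proposition \ref{chain}]
Set $\nabla^s\varphi(x,y)=(\varphi(x)-\varphi(y))|x-y|^{-N/p-s}$ and
\begin{gather*}
\Xi(x,y,\tau)=J(u(x,\tau)-u(y,\tau))K(x,y,\tau)|x-y|^{N/p+s},\\
\zeta(x,\tau)=2\int_{B^c}J(u(x,\tau)-u(y,\tau))K(x,y,\tau)\,dy.
\end{gather*}
On compact time intervals, $\Xi$ belongs to $L^{p'}$ over $B\times B$, and $\zeta$ belongs to $L^1$ over ${\rm supp}\,\eta$. For fixed $\tau$, we use Definition \ref{def} on $[\tau,\tau+h]$ with the test function $\varphi^h(\tau)=g(u_h(\tau)-\ell(\tau))\eta$, and divide by $h$. Integrating in $\tau$ over $[a,b]\subset[t_1,t_2]$, we obtain
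\[\int G(u_h-\ell)\eta\,dx\Big|_a^b+\int_a^b\Big[\ell'\int\varphi^h\,dx+\iint_{B\times B}\Xi_h\nabla^s\varphi^h\,dx\,dy+\int\zeta_h\varphi^h\,dx\Big]\,d\tau=0.\]
As $h\to0$, $\Xi_h\to\Xi$ in $L^{p'}$ and $\zeta_h\to\zeta$ in $L^1$. The functions $\varphi^h$ are uniformly bounded and converge in $C([a,b],L^2)$ to $\varphi=g(u-\ell)\eta$. Since $g$ is Lipschitz, $\nabla^s\varphi^h$ is bounded in $L^p$, so it converges weakly to $\nabla^s\varphi$. Every term therefore passes to the limit, which proves the proposition.
\end{proof}

For \eqref{cmp}, subtract the averaged equations of $v$ and $u$, with $B=B_4$, and use $\varphi^h=(v_h-u_h-\ell)_+\chi_{B_4}$. This function vanishes in $B_4\setminus B_3$, where $v=0$ and $u,\ell\ge0$. It is therefore admissible in both equations, and it has the boundedness and convergence properties used above. In Proposition \ref{ex} one tests with $g(v_h)$, which converges weakly to $g(v)$ in $L^p(X)$, while $\partial_\tau v_h\to v_t$ strongly in $L^{p'}(X')$.

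\end{document}
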